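\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\iv}{\mathbf{Iv}}
\DeclareMathOperator{\tr}{tr}

\title{Fixed points of involutions avoiding a monotone pattern\\ via the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miner, Rizzolo and Slivken showed that the number of fixed points of a random involution avoiding a decreasing pattern converges, after normalization, to the alternating sum of the eigenvalues of a traceless GOE matrix. We give a short proof that needs no local limit theorem and no asymptotic enumeration. The shifted shape of the involution is a reweighted multinomial vector, and the GOE spectrum is a Gaussian vector reweighted by the same function, so the ordinary central limit theorem suffices. The same identity gives their theorem for increasing patterns, with a rate of convergence. As a complement, we show that the alternating sum has a scaled chi distribution or a normal distribution.
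\end{abstract}

\section{Introduction}

The number of fixed points of a large uniform permutation is approximately Poisson, a fact that goes back to Montmort's matching problem. Forbidding a pattern changes the answer considerably, see for example \cite{HRS17}. For involutions avoiding a pattern of length $3$, exact counts by number of fixed points appear in \cite{DRS07}. Miner, Rizzolo and Slivken \cite{MRS17} found the limit laws for these classes and for involutions avoiding a monotone pattern of any length. Measures biased by the number of fixed points have since been studied in \cite{CP26,PR25}, and the results of \cite{PR25} on long monotone patterns are deduced from those of \cite{MRS17}.

This paper gives a simpler proof of the main theorem of \cite{MRS17}, which concerns decreasing patterns. The method also proves the companion theorem on increasing patterns. We use the Robinson--Schensted correspondence, the hook length formula, the eigenvalue density of the Gaussian Orthogonal Ensemble (GOE), and three textbook facts from probability that are stated in an appendix.

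We begin with notation and the statements. Write $\iv_n(\tau)$ for the set of involutions of $\{1,\dots,n\}$ having no subsequence in the same relative order as $\tau$, and $\fp(\pi)$ for the number of fixed points of $\pi$. The integer $k\geq 2$ is fixed throughout, and $\to_d$ means convergence in distribution as $n\to\infty$. Let $X$ be a $k\times k$ GOE matrix. Thus $X$ is symmetric, and its entries on and above the diagonal are independent centered normal variables, of variance $1$ on the diagonal and $1/2$ above it. The matrix
\[
M=X-\frac{\tr X}{k}\,I
\]
is independent of $\tr X$, since the two are jointly Gaussian and uncorrelated. It therefore has the law of $X$ conditioned to have trace $0$. Let $\Lambda=(\Lambda_1\geq\dots\geq\Lambda_k)$ be its eigenvalues, and put
\[
Z=\sum_{j=1}^k(-1)^{j+1}\Lambda_j .
\]

\begin{theorem}[Theorem 1 of \cite{MRS17}]\label{t:dec}
Let $\Pi_n$ be uniformly distributed on $\iv_n((k+1)k\cdots 21)$.
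\begin{enumerate}
\item For even $k$,
\[ Z_n:=\sqrt{\frac kn}\,\fp(\Pi_n)\to_d Z.\]
\item For odd $k$,
\[ Z_n:=\sqrt{\frac kn}\left(\fp(\Pi_n)-\frac nk\right)\to_d Z.\]
\end{enumerate}
\end{theorem}

The next statement is Theorem 2 of \cite{MRS17} with an error term added.

\begin{theorem}\label{t:inc}
Let $\Pi_n$ be uniformly distributed on $\iv_n(12\cdots k(k+1))$. Then $\fp(\Pi_n)\equiv n \pmod 2$, and for $0\leq i\leq k$ with $i\equiv n\pmod 2$,
\[
\P(\fp(\Pi_n)=i)=\frac{1}{2^{k-1}}\binom ki+O(n^{-1/2}).
\]
\end{theorem}

The difficulty in Theorem \ref{t:dec} lies in showing that the shape of a random standard Young tableau with at most $k$ rows converges, after normalization, to $\Lambda$. In \cite{MRS17} this is extracted from arguments of \'Sniady \cite{Sn07} and Matsumoto \cite{Mat08}; the latter gives a short proof of asymptotics due to Regev \cite{Reg81}. Those arguments are local. They estimate the number of tableaux of each shape by Stirling's formula, construct an integrable majorant uniformly in $n$, and find the normalizing constant as a limit of Riemann sums. Our proof has none of these steps. It rests on the exact identity \eqref{e:tilt}, in which all factorials are absorbed into a multinomial distribution and the normalizing constant cancels. The only estimate is the usual tail bound for a binomial variable. For increasing patterns, \cite{MRS17} also uses an estimate on the gaps between rows, a decomposition into skew tableaux and the convergence of the Ehrenfest chain. We keep their picture of balls in urns, but need to move only one ball.

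Several ideas behind the proof are older. Formula \eqref{e:hook} is also Regev's starting point. Johansson \cite{Joh01} treats the shifted shape of a random word as a Poisson vector weighted by a squared Vandermonde determinant, and K\"onig, O'Connell and Roch \cite{KOR02} use the Vandermonde determinant as a change of measure for random walks. Closest in spirit is Kuperberg \cite{Kup02}, who explains the random matrix limit for words as a multinomial limit modified by a polynomial weight; his argument uses a local limit theorem strengthened to handle finite differences. To the best of our recollection, Beckner and Regev \cite{BR98} use the central limit theorem to estimate related sums of multinomial coefficients, although we have not been able to consult that paper. Our contribution is to arrange these ideas so that weak convergence alone proves Theorem \ref{t:dec}, and to treat parities in the same setting.

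We finish with two complements, neither of which is used for the theorems above. The first comes at no extra cost, because our proof controls exponential moments. It was obtained for even $k$ and $q\leq 1$ by Park and Rizzolo, who asked for the remaining cases \cite[Theorem 2 and Question 1]{PR25}.

\begin{corollary}\label{c:bias}
Fix $q>0$, and choose $\Pi_n\in\iv_n((k+1)k\cdots21)$ with $\P(\Pi_n=\pi)$ proportional to $q^{\sqrt{k/n}\,\fp(\pi)}$. Then $Z_n$, defined as in Theorem \ref{t:dec}, converges in distribution to the law $q^s\,\P(Z\in ds)/\E[q^Z]$.
\end{corollary}

The second puts the limit in closed form. The case $k=2$ is the Rayleigh law noted in \cite{MRS17}. We do not know of an earlier statement for general $k$.

\begin{proposition}\label{p:law}
For even $k$, $Z$ is distributed as $\sqrt2$ times the length of a standard normal vector in $\R^k$. For odd $k$, $Z$ is normal with mean $0$ and variance $1-1/k$.
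\end{proposition}

\section{Involutions avoiding monotone patterns}

We first recall what we need about tableaux. A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ of $n$ is drawn as a left-justified diagram with $\lambda_i$ boxes in row $i$. A standard Young tableau of shape $\lambda$ fills the boxes with $1,\dots,n$ so that rows and columns increase, and $f_\lambda$ is the number of such tableaux. The Robinson--Schensted correspondence is a bijection from involutions of $\{1,\dots,n\}$ to standard Young tableaux with $n$ boxes. The numbers of rows and of columns are the lengths of the longest decreasing and increasing subsequences, respectively \cite{Sch61}, and the number of columns of odd length is the number of fixed points \cite{Sch77}.

Let $\lambda^{(n)}\in\Z^k$ be the shape, padded with zeros, of a uniformly random standard Young tableau with $n$ boxes and at most $k$ rows. Then $\P(\lambda^{(n)}=\lambda)$ is proportional to $f_\lambda$. Set
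\[
D=\binom k2,\qquad N=n+D,\qquad \delta=(k-1,\dots,1,0).
\]
For $x\in\R^k$, let $x^\circ$ be obtained by subtracting $(x_1+\dots+x_k)/k$ from every coordinate, and let
\[
W(x)=\prod_{i<j}\max(x_i-x_j,0).
\]
The function $W$ is continuous and homogeneous of degree $D$, satisfies $W(x^\circ)=W(x)$, and vanishes unless $x_1>\dots>x_k$.

This function occurs in two classical formulas. The first is the hook length formula in Frobenius's form \cite[(4.11)]{FH91}: if $\lambda$ is a partition of $n$ with at most $k$ rows, then
\begin{equation}\label{e:hook}
f_\lambda=\frac{n!\,W(\ell)}{\ell_1!\cdots\ell_k!},\qquad \ell=\lambda+\delta .
\end{equation}
The second says that the vector $x$ of ranked eigenvalues of $X$ has density proportional to $W(x)e^{-|x|^2/2}$ on $\R^k$ \cite[Theorem 3.3.1]{Meh04}. Let $G$ be a standard normal vector in $\R^k$. Since $\Lambda=x^\circ$ and $W(x)=W(x^\circ)$, we have
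\begin{equation}\label{e:goe}
\E[\varphi(\Lambda)]=\frac{\E[\varphi(G^\circ)W(G^\circ)]}{\E[W(G^\circ)]}
\end{equation}
whenever $\varphi(\Lambda)$ is integrable. Formula \eqref{e:hook} can be read in the same way. Throw $N$ balls independently and uniformly into $k$ urns, let $S=(S_1,\dots,S_k)$ count the balls in each urn, and put $Y_n=\sqrt{k/n}\,S^\circ$.

\begin{lemma}\label{l:tilt}
For every $n\geq1$ and every $\psi:\Z^k\to\R$,
\begin{equation}\label{e:tilt}
\E[\psi(\lambda^{(n)}+\delta)]=\frac{\E[\psi(S)W(Y_n)]}{\E[W(Y_n)]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a vector of $k$ non-negative integers with sum $N$, so that
\[
\P(S=\ell)=\frac{k^{-N}N!}{\ell_1!\cdots\ell_k!}.
\]
If $\ell$ is strictly decreasing, then $\ell-\delta$ is a partition of $n$, and \eqref{e:hook} gives
\[
\P(\lambda^{(n)}+\delta=\ell)=c_n\,W(\ell)\,\P(S=\ell)
\]
with $c_n$ independent of $\ell$. For all other $\ell$, both sides vanish. Summing over $\ell$ shows that $c_n=1/\E[W(S)]$. Finally, $W(Y_n)=(k/n)^{D/2}W(S)$, and this constant factor cancels in \eqref{e:tilt}.
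\end{proof}

Say that a function $\varphi$ has \emph{at most exponential growth} if $|\varphi(x)|\leq Ce^{C|x|}$ for some $C$ and all $x$.

\begin{proposition}\label{p:shape}
Let $L_n=\sqrt{k/n}\,(\lambda^{(n)}+\delta)^\circ$. Then $\E[\varphi(L_n)]\to\E[\varphi(\Lambda)]$ for every continuous $\varphi:\R^k\to\R$ of at most exponential growth. In particular, $L_n\to_d\Lambda$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. The vector $S^\circ$ is a sum of $N$ independent vectors, each uniform on $\{e_1^\circ,\dots,e_k^\circ\}$. These have mean $0$ and covariance matrix $P/k$, where $P$ is the orthogonal projection $x\mapsto x^\circ$. Since $G^\circ$ has covariance matrix $P$ and $N/n\to1$, the central limit theorem (Theorem \ref{a:clt}) gives $Y_n\to_d G^\circ$.

Each $S_i$ is binomial with mean $N/k$, and $N\leq k^2n$. Hoeffding's inequality (Theorem \ref{a:hoeffding}) therefore gives $\P(|Y_{n,i}|\geq t)\leq 2e^{-2t^2/k^3}$ for $t>0$, so
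\begin{equation}\label{e:moments}
\sup_n\E[e^{c|Y_n|}]<\infty\qquad\text{for every }c>0.
\end{equation}
By Theorem \ref{a:ui}, $\E[g(Y_n)]\to\E[g(G^\circ)]$ for every continuous $g$ of at most exponential growth. We apply this to $g=\varphi W$ and to $g=W$, noting that $\E[W(G^\circ)]>0$. By \eqref{e:tilt} and \eqref{e:goe},
\[
\E[\varphi(L_n)]=\frac{\E[\varphi(Y_n)W(Y_n)]}{\E[W(Y_n)]}
\longrightarrow
\frac{\E[\varphi(G^\circ)W(G^\circ)]}{\E[W(G^\circ)]}=\E[\varphi(\Lambda)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
The tableau of $\Pi_n$ is uniform among those with at most $k$ rows, so we may take its shape to be $\lambda^{(n)}$. Let $A(x)=\sum_{j=1}^k(-1)^{j+1}x_j$. A diagram $\lambda$ has $\lambda_j-\lambda_{j+1}$ columns of length $j$, and summing over odd $j$ gives $\fp(\Pi_n)=A(\lambda^{(n)})$. Since $A(1,\dots,1)$ is $0$ for even $k$ and $1$ for odd $k$, in both cases
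\begin{equation}\label{e:Zn}
Z_n=\sqrt{k/n}\;A\big((\lambda^{(n)})^\circ\big)=A(L_n)-\sqrt{k/n}\;A(\delta^\circ).
\end{equation}
The last term is deterministic and tends to $0$. Hence $Z_n\to_d A(\Lambda)=Z$ by Proposition \ref{p:shape}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bias}]
Take expectations under the uniform measure. The biased measure has density $q^{Z_n}/\E[q^{Z_n}]$ with respect to it. By \eqref{e:Zn} and Proposition \ref{p:shape}, $\sup_n\E[q^{2Z_n}]<\infty$. For bounded continuous $g$, Theorems \ref{t:dec} and \ref{a:ui} then give $\E[g(Z_n)q^{Z_n}]/\E[q^{Z_n}]\to\E[g(Z)q^Z]/\E[q^Z]$.
\end{proof}

For increasing patterns we need the parities of the rows. Moving one ball changes two parities and hardly changes the weight, which forces the possible parity vectors to be almost equally likely.

\begin{lemma}\label{l:parity}
Let $\eta\in\{0,1\}^k$ with $\eta_1+\dots+\eta_k\equiv n\pmod 2$. Then
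\[
\P(\lambda^{(n)}\equiv\eta \bmod 2)=2^{1-k}+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
All congruences are modulo $2$. Fix two distinct urns $u$ and $v$. Take the first ball that lands in either of them, if there is one, and move it to the other. This is an involution on the $k^N$ equally likely outcomes, so the resulting pair $(S',Y_n')$ has the same law as $(S,Y_n)$. If a ball is moved then $S'\equiv S+e_u+e_v$. If not, both urns are empty and $W(Y_n')=0$. Writing $\eta'=\eta+e_u+e_v$, we get
\[
\E[\cf(S\equiv\eta'+\delta)W(Y_n)]=\E[\cf(S'\equiv\eta'+\delta)W(Y_n')]=\E[\cf(S\equiv\eta+\delta)W(Y_n')].
\]
Thus, by \eqref{e:tilt},
\begin{equation}\label{e:switch}
\big|\P(\lambda^{(n)}\equiv\eta)-\P(\lambda^{(n)}\equiv\eta')\big|\leq\frac{\E|W(Y_n)-W(Y_n')|}{\E[W(Y_n)]}.
\end{equation}
Changing the $D$ factors of $W$ one at a time shows that
\[
|W(y)-W(y')|\leq D\,2^D\,|y-y'|\,(|y|+|y'|)^{D-1}.
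\]
Since $|Y_n-Y_n'|\leq\sqrt{2k/n}$, the numerator in \eqref{e:switch} is $O(n^{-1/2})$ by \eqref{e:moments}. The denominator tends to $\E[W(G^\circ)]>0$.

There are $2^{k-1}$ parity vectors whose sum is congruent to $n$, and any two are joined by at most $k/2$ steps of the form $\eta\mapsto\eta'$. Their probabilities therefore differ by $O(n^{-1/2})$, and they add up to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inc}]
The transpose of the tableau of $\Pi_n$ is uniform among tableaux with at most $k$ rows. So $\fp(\Pi_n)$ is distributed as the number of odd coordinates of $\lambda^{(n)}$, which has the parity of $n$. Now sum Lemma \ref{l:parity} over the $\binom ki$ vectors $\eta$ with exactly $i$ ones.
\end{proof}

\section{Alternating sums of eigenvalues}

This section concerns only the limit variable $Z$. We use the change of variables from zeros to residues found in Anderson's proof of the Selberg integral \cite{And91}, which Forrester and Rains applied to interlacing eigenvalues \cite{FR05}. The function $W$ is defined as before for vectors of any length.

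\begin{proof}[Proof of Proposition \ref{p:law}]
Write the ranked eigenvalues of $X$ as $x=(a_1,b_1,a_2,b_2,\dots)$, so that $b$ has $r=\lfloor k/2\rfloor$ coordinates. Put
\[
\alpha=\sum_i a_i-\sum_j b_j,\qquad Q=\sum_i a_i^2-\sum_j b_j^2,\qquad R(z)=\frac{\prod_i(z-a_i)}{\prod_j(z-b_j)},
\]
and let $-w_j$ be the residue of $R$ at $b_j$. At infinity,
\[
R(z)=z^{k-2r}\left(1-\frac{\alpha}{z}+\frac{\alpha^2-Q}{2z^2}+O(z^{-3})\right).
\]
Comparing this with the partial fraction expansion gives
\begin{align*}
k\text{ odd:}\quad & R(z)=z-\alpha-\sum_j\frac{w_j}{z-b_j}, && Q=\alpha^2+2\sum_j w_j;\\
k\text{ even:}\quad & R(z)=1-\sum_j\frac{w_j}{z-b_j}, && Q=\alpha^2+2\sum_j b_jw_j,\qquad \alpha=\sum_j w_j.
\end{align*}

Fix $b$, and replace $a$ by $(\alpha,w)$ if $k$ is odd and by $w$ if $k$ is even. The inequalities $a_1>b_1>a_2>\cdots$ imply that every $w_j$ is positive. Conversely, if every $w_j$ is positive, then the displayed $R$ changes sign on $(b_1,\infty)$, on each $(b_{j+1},b_j)$ and, for odd $k$, on $(-\infty,b_r)$. This accounts for all its zeros. The change of variables is thus a bijection onto $\R\times(0,\infty)^r$ or $(0,\infty)^r$, respectively.

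The new variables are an invertible affine function, depending only on $b$, of the non-leading coefficients of $\prod_i(z-a_i)$. Their Jacobian with respect to $a$ is therefore $W(a)$ times a function of $b$. Moreover,
\[
W(x)=W(a)W(b)\prod_{i,j}|a_i-b_j|=W(a)W(b)^3\,w_1\cdots w_r,\qquad |x|^2=Q+2|b|^2 .
\]
Hence the joint density of $b$ and the new variables has the form
\begin{equation}\label{e:new}
h(b)\,w_1\cdots w_r\,e^{-Q/2}.
\end{equation}

For odd $k$, the density \eqref{e:new} factors and shows that $\alpha$ is standard normal. We have $\alpha=Z+k^{-1}\tr X$, where the second summand is independent of $Z$ and is centered normal with variance $1/k$. Dividing characteristic functions gives the claim.

For even $k$, we have $Z=\alpha\geq0$. Let $p\geq0$. Substituting $tw$ for $w$ in the integral of $\alpha^p$ against \eqref{e:new} gives, for $t>0$,
\[
\E[\alpha^p]=t^{p+k}\,\E\big[\alpha^p e^{-(t-1)(t\alpha^2+Q)/2}\big].
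\]
Since $\alpha^2$ and $|Q|$ are at most $k|x|^2$ and $x$ has Gaussian tails, we may differentiate at $t=1$ to get
\[
2(p+k)\,\E[\alpha^p]=\E[\alpha^{p+2}]+\E[\alpha^pQ].
\]
The symmetry $X\mapsto-X$ preserves $\alpha$ and changes the sign of $Q$, so the last term is $0$. It follows that $\E[(\alpha^2/2)^m]=k(k+2)\cdots(k+2m-2)$ for all $m\geq1$. These are the moments of the chi-square distribution with $k$ degrees of freedom, which is determined by its moments.
\end{proof}

\section*{Appendix}

The following are the standard probabilistic results used in Section 2.

\begin{theorem}[Central limit theorem, {\cite[Section 29]{Bil95}}]\label{a:clt}
Let $\xi_1,\xi_2,\dots$ be independent and identically distributed random vectors in $\R^k$ with mean $0$ and finite, possibly singular, covariance matrix $\Sigma$. Then $N^{-1/2}(\xi_1+\dots+\xi_N)$ converges in distribution, as $N\to\infty$, to a centered normal vector with covariance matrix $\Sigma$.
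\end{theorem}

\begin{theorem}[Hoeffding's inequality, \cite{Hoe63}]\label{a:hoeffding}
If $B$ is binomial with parameters $N$ and $p$, then $\P(|B-Np|\geq s)\leq2e^{-2s^2/N}$ for all $s>0$.
\end{theorem}

\begin{theorem}[Convergence of expectations, {\cite[Sections 25 and 29]{Bil95}}]\label{a:ui}
Let $V_n\to_d V$ be random vectors and let $g$ be a continuous real function. If $\sup_n\E[g(V_n)^2]<\infty$, then $\E[g(V_n)]\to\E[g(V)]$.
\end{theorem}

\end{document}
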